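\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title{Witt invariants and normal subgroups of $M$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the symplectic modules that obstruct the monomiality of a normal subgroup of odd order in an $M$-group, and control them by a count over commuting pairs. This answers Dornhoff's question for every $M$-group $G$ of odd order such that $G/F_3(G)$ has cyclic Sylow subgroups, and for a wider class of normal subgroups of arbitrary $M$-groups. The general case remains open.

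\noindent\textit{Mathematics Subject Classification (2020):} 20C15, 20D10
\end{abstract}

\section*{Introduction}

Let $G$ be an $M$-group, that is, a finite group whose irreducible complex characters are all induced from linear characters of subgroups. Let $N$ be a normal subgroup of $G$, and write $F_1(N)\le F_2(N)\le\cdots$ for its Fitting series.

Dornhoff \cite{Do} proved in 1967 that $N$ is an $M$-group when it is a Hall subgroup, and asked whether this is always so. Dade \cite{D1} and van der Waall found counterexamples in which $N$ has even order. The question is open when $N$ has odd order, and even when $G$ has odd order. Dade \cite{D3} treated the constituents of characters of odd prime power degree, and Loukaki \cite{L1,L3} the groups of odd order $p^aq^b$. Very recently Huang and Hua \cite{HH} gave a positive answer when $G$ has odd order and $G=F_3(G)$. They show that in such a group every primitive character which induces irreducibly is linear. They also show that this stronger property fails at the next step, in an $M$-group of odd order with $G/F_3(G)$ of order $7$.

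We prove that the answer to Dornhoff's question nevertheless stays positive beyond that point. The main result is Theorem \ref{main}. Its two simplest consequences are the following.
\begin{enumerate}
\item \emph{If $G$ has odd order and the Sylow subgroups of $G/F_3(G)$ are cyclic, then every subnormal subgroup of $G$ is an $M$-group.}
\item \emph{If $N$ has odd order and Fitting height at most four, and $F_3(N)/F_2(N)$ can be generated by three elements, then $N$ is an $M$-group.}
\end{enumerate}
In (i) nothing further is assumed about $F_3(G)$. In (ii) the $M$-group $G$ may have even order and any Fitting height. We do not settle the question in general, nor for all groups of Fitting height four; Remark \ref{limit} says where the argument stops.

\bigskip

The difficulty is this. A non-monomial character of $N$ produces a Heisenberg $q$-group and an element $g$ that preserves no Lagrangian subspace of its symplectic space. The monomiality of $G$ detects $g$ provided that a certain commutator pairing $c_\varphi(g,\cdot)$ is trivial, where $\varphi$ is a character of a normal $q'$-subgroup. In \cite{L3} and \cite{HH} the pairing is made trivial by replacing $\varphi$ with a character built from a vector in general position. In the third Fitting layer such vectors need not exist (Example \ref{semilinear}). We do not construct a replacement there. Instead we sum $c_\varphi(g,h)$ over all the offending $\varphi$. The sum is unchanged when the commuting pair $(g,h)$ is moved by $\SL_2(\ZZ)$, an invariance familiar from \cite{DW}. After a suitable move it counts conjugacy classes, and so it is non-negative. Averaging over $h$ then gives an offending $\varphi$ with trivial pairing.

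The article has three parts. The first attaches invariants in $\ZZ/2$ to a character of a $q$-group with operators. The second shows how monomial characters force these invariants to vanish (Proposition \ref{witness}), adapts the replacement technique of \cite{L3,HH} to nilpotent groups of operators (Proposition \ref{replace}), and gives the counting formula (Proposition \ref{count}). The third combines these tools to prove the theorem.

\section*{Notation}

All groups are finite and solvable, as $M$-groups are by Taketa's theorem. The letter $q$ denotes an odd prime. Stabilizers are written as subscripts, and other notation follows \cite{I}. An irreducible character is \emph{$q$-monomial} if it is induced from a character of degree prime to $q$. That character may be taken primitive.

Let $K\trianglelefteq X$ and $\varphi\in\Irr(K)$, and let $a,b$ be commuting elements of $X_\varphi/K$. If $\tilde\varphi$ extends $\varphi$ to the preimage of $\langle a\rangle$, then
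\[
\tilde\varphi^{\,b}=c_\varphi(a,b)\,\tilde\varphi\qquad\text{on the coset }a,
\]
for a root of unity $c_\varphi(a,b)$. This is the commutator pairing of the factor set attached to $\varphi$. It is alternating and bimultiplicative on abelian subgroups, and $c_\varphi(a,\cdot)$ is a linear character of the centralizer of $a$. Its order divides a power of $|K|$, and it is trivial on any subgroup to whose preimage $\varphi$ extends. For $a\in J\le X_\varphi/K$, we call $a$ \emph{good for $\varphi$ in $J$} if $c_\varphi(a,\cdot)$ is trivial on $C_J(a)$.

A symplectic $\FF_qX$-module is \emph{hyperbolic} if it has a submodule equal to its own orthogonal, and \emph{anisotropic} if it has no non-zero totally isotropic submodule.

Let $Y$ be a $q'$-group of odd order. A homomorphism $\tau:Y\to\overline{\FF}_q^{\,\times}$ is called \emph{unitary} if $\tau\neq1$ and $\tau^{-1}=\tau^{q^j}$ for some $j$. In that case $q$ has even order modulo each prime dividing the order of $\tau$, and $1$ is the only value of $\tau$ in $\FF_q$. For an $\FF_qY$-module $V$, we write $m_\tau(V)$ for the multiplicity of $\tau$ in $V\otimes\overline{\FF}_q$. If $L\trianglelefteq X$ and $Y$ acts by conjugation on the $q$-chief factors of $X/L$, we say that $\tau$ is \emph{absent above $L$} when $m_\tau$ vanishes on all of them.

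\section{Some properties of Heisenberg characters}

\subsection{Known facts}

Let $T$ act coprimely on $K$. We write $\Gl_T$ for the Glauberman correspondence from the $T$-invariant irreducible characters of $K$ onto $\Irr(C_K(T))$. It is equivariant, it is transitive along normal subgroups of $T$, and it commutes with multiplication by invariant linear characters. Moreover $\Gl_T(\varphi)$ is a constituent of the restriction of $\varphi$.

\begin{Proposition}[\cite{I} Chapter 13; \cite{IN}; \cite{D2}, \cite{T}]\label{glauberman}
\leavevmode
\begin{enumerate}
\item Let $M\trianglelefteq K$ be $T$-invariant. Each invariant $\varphi\in\Irr(K)$ lies over an invariant $\mu\in\Irr(M)$, unique up to $C_K(T)$-conjugacy, and each invariant $\mu$ lies under an invariant $\varphi$. For invariant characters, $\varphi$ lies over $\mu$ if and only if $\Gl_T(\varphi)$ lies over $\Gl_T(\mu)$.
\item Intersection with $C_K(T)$ is a bijection from the $T$-stable classes of $K$ onto the classes of $C_K(T)$.
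\item If $\eta$ is an invariant character of an invariant subgroup and $\eta^K$ is irreducible, then $\Gl_T(\eta^K)=\Gl_T(\eta)^{C_K(T)}$.
\item Suppose that $T\le X$, that $K$ and $KT$ are normal in $X$, and that $\varphi\in\Irr(K)$ is $X$-invariant. Then $\varphi$ extends to $X$ if and only if $\Gl_T(\varphi)$ extends to $N_X(T)$.
\end{enumerate}
\end{Proposition}

Part (iv) is stated in the references for $T$ of prime power order. The solvable case follows by iteration along a characteristic series of $T$.

\begin{Proposition}[\cite{D3} Theorem 3.2; \cite{L2} Theorem A]\label{dade}
Let $V$ be a symplectic $\FF_qX$-module.
\begin{enumerate}
\item If $V$ is hyperbolic for a subgroup of $q$-power index, then it is hyperbolic.
\item If $|X|$ is odd and $V$ is hyperbolic for every cyclic subgroup, then it is hyperbolic.
\end{enumerate}
\end{Proposition}

We also use P. Hall's theorem \cite[Theorem 5.4.9]{Go}: if all the characteristic abelian subgroups of a $q$-group $D$ are cyclic, then $D/Z(D)$ is elementary abelian. Finally, a linear character of a central $q$-subgroup of $X$ lies under an irreducible character of $X$ of $q$-power degree, in fact under a $q$-special one \cite{Ga}.

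If $\tau$ is unitary, then $m_\tau$ takes the same value on a module and on its dual. Hence for a totally isotropic submodule $W$ of a symplectic module $V$,
\begin{equation}\label{witt}
m_\tau(V)=m_\tau(W^\perp/W)+2m_\tau(W).
\end{equation}

\begin{Corollary}\label{criterion}
Let $|X|$ be odd and let $V$ be a symplectic $\FF_qX$-module. Suppose that $m_\sigma(V)$ is even for every unitary character $\sigma$ of every cyclic $q'$-subgroup. Then $V$ is hyperbolic.
\end{Corollary}

\begin{proof}
By Proposition \ref{dade} we may assume that $X$ is a cyclic $q'$-group, and by (\ref{witt}) that $V$ is anisotropic. Then $V$ has no trivial constituent and no constituent that is not self-dual. Each isotypic component is an anisotropic hermitian space over a finite field, so it has dimension one over that field. The hypothesis gives $V=0$.
\end{proof}

\subsection{Linear reductions}

We recall what we need from the theory of linear limits of Dade and Loukaki \cite{DL}. Let $M$ be a nilpotent normal subgroup of $X$ of odd order, and let $\theta\in\Irr(M)$. Let $B\le M$ be a normal subgroup of $X$ of prime power order, and let $\beta$ be a linear constituent of $\theta|_B$. The corresponding \emph{linear reduction} replaces $(X,M,\theta)$ by $(X_\beta,M_\beta,\theta_\beta)$, where $\theta_\beta$ is the Clifford correspondent. Induction is a bijection $\Irr(X_\beta|\theta_\beta)\to\Irr(X|\theta)$.

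Call a normal $q$-subgroup $D$ of $X$ \emph{reduced} if $Z(D)$ is cyclic and central in $X$, and $D/Z(D)$ is an anisotropic $\FF_qX$-module for the commutator form.

\begin{Lemma}\label{reduction}
\leavevmode
\begin{enumerate}
\item If $\chi\in\Irr(X|\theta)$ is $q$-monomial, then so is its correspondent on $X_\beta$.
\item Some sequence of linear reductions leads to a triple $(X',M',\theta')$ such that $X'M=X_\theta$, the character $\theta'$ is $X'$-invariant, and the Sylow subgroups of $M'/\ker\theta'$ are reduced in $X'/\ker\theta'$. We call it a \emph{limit}.
\item If $D$ is reduced and $Q\ge D$ is a normal $q$-subgroup of $X$, then $Q=DC_Q(D)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Factor out $\ker\chi$, so that $B$ is abelian. Write $\chi=\xi^X$ with $\xi\in\Irr(H)$ primitive of $q'$-degree. Then $\xi|_{H\cap B}$ is a multiple of a linear character, so $\xi^{HB}|_B$ is $\xi(1)$ times a sum of distinct linear characters. After conjugation, $\beta$ is one of them. The Clifford correspondent of $\xi^{HB}$ has degree $\xi(1)$ and induces that of $\chi$.

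(ii) Reduce as long as the group gets smaller. Let $M_0$ be the core of $\ker\theta'$ in $X'$. On an abelian normal subgroup of $X'/M_0$ contained in $M'/M_0$, the character $\theta'$ is a multiple of an invariant linear character, which must be faithful. So every such subgroup is cyclic and central. By Hall's theorem the Sylow subgroups of $M'/M_0$ are reduced. Thus $\theta'$ is fully ramified over the centre, it is invariant, and $M_0=\ker\theta'$. The Frattini argument at each step gives $X'M=X_\theta$.

(iii) An anisotropic module is semisimple, so $Q$ centralizes $D/Z(D)$. An automorphism of $D$ that is trivial on $Z(D)$ and on $D/Z(D)$ is inner.
\end{proof}

\subsection{The Witt invariants of a character}

Let a $q'$-group $Y$ of odd order act on a $q$-group $Q$, and let $\delta\in\Irr(Q)$ be invariant. A \emph{Heisenberg model} of $\delta$ is a $Y$-invariant pair $(D,\eta)$ such that $\eta^Q=\delta$ and $V=D/Z(\eta)$ is elementary abelian. Commutators make $V$ a symplectic $\FF_qY$-module. Models exist: take a limit of $(QY,Q,\delta)$ and conjugate it so that it contains $Y$.

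\begin{Lemma}\label{unique}
For $\tau$ unitary, the parity of $m_\tau(V)$ does not depend on the model.
\end{Lemma}

\begin{proof}
We use induction on $|Q|$. Let $(D_i,\eta_i)$, $i=1,2$, be models with modules $V_i$. If $D_1=Q$, then $D_2\ge Z(\delta)$, and a comparison of degrees gives $D_2/Z(\delta)=W^\perp$ for $W=Z(\eta_2)/Z(\delta)$. So (\ref{witt}) applies.

Now suppose that each $D_i$ lies in a maximal invariant subgroup $M_i$, which is normal in $Q$. Put $\delta_i=\eta_i^{M_i}$. By induction each $\delta_i$ has a well-defined parity. If $M_1=M_2$, then $\delta_1$ and $\delta_2$ are conjugate under $C_Q(Y)$ and we are done. Otherwise put $M=M_1\cap M_2$. Mackey's formula gives $[\delta_1|_M,\delta_2|_M]=1$, so there is a unique common constituent $\mu$. It is invariant, and it has multiplicity one in both characters. As $M_i/M$ is $Y$-simple, either $\delta_i=\mu^{M_i}$ or $\delta_i|_M=\mu$. In the first case a model of $\mu$ is a model of $\delta_i$. In the second case the restriction of $\eta_i$ to $D_i\cap M$ is a model of $\mu$ with module $V_i$. So both $\delta_i$ have the parity of $\mu$.
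\end{proof}

\begin{Definition}
The \emph{Witt invariant} $e_\tau(\delta)\in\ZZ/2$ is the class of $m_\tau(V)$.
\end{Definition}

It is unchanged by inflation, and by irreducible induction from an invariant character of an invariant subgroup.

\begin{Lemma}\label{rules}
\leavevmode
\begin{enumerate}
\item Let $Q_0\trianglelefteq Q$ be invariant, and let $\delta_0$ be an invariant constituent of $\delta|_{Q_0}$. If $\tau$ occurs in no $Y$-composition factor of $Q/Q_0$, then $e_\tau(\delta)=e_\tau(\delta_0)$.
\item If $Y$ is abelian and $\sigma$ is a unitary character of a subgroup, then $e_\sigma(\delta)=\sum e_\tau(\delta)$, summed over the unitary extensions $\tau$ of $\sigma$ to $Y$.
\item If $Y$ is abelian, $u\in Y$ and $\tau(u)=1$, then $e_\tau(\delta)=e_\tau(\Gl_{\langle u\rangle}(\delta))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Pass to a limit of $(QY,Q_0,\delta_0)$ containing $Y$. We may then assume that $Q_0$ is reduced. By Lemma \ref{reduction}(iii), $\delta$ is the central product of $\delta_0$ and a character of $C_Q(Q_0)$. The product of their models is a model of $\delta$, and the module of the second factor is a section of $Q/Q_0$.

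(ii) Choose $j$ with $\sigma^{-q^j}=\sigma$. The map $\tau\mapsto\tau^{-q^j}$ permutes the extensions of $\sigma$ and preserves $m_\tau(V)$. An orbit of odd length consists of unitary characters, so the non-unitary extensions contribute an even number to $m_\sigma(V)$.

(iii) The space $C_V(u)$ is non-degenerate and is the image of $C_D(u)$. By Proposition \ref{glauberman}(iii), $\Gl_{\langle u\rangle}(\eta)$ is a model of $\Gl_{\langle u\rangle}(\delta)$ with module $C_V(u)$.
\end{proof}

\section{Monomial characters and commuting pairs}

\subsection{The parity operators}

The proof below uses the parity operators of a Heisenberg representation, which are standard in the theory of the Weil representation. Related arguments appear in \cite{D3} and \cite[\S2]{HH}.

\begin{Lemma}\label{parity}
Let $D$ be a reduced $q$-subgroup of $X$, and put $V=D/Z(D)$. Let $\xi\in\Irr(H)$ be primitive of $q'$-degree, with $\xi^X$ irreducible and faithful on $Z(D)$.
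\begin{enumerate}
\item If $Y\le H$ is a $q'$-subgroup of odd order, and $\tau$ is unitary and absent above $D$, then $m_\tau(V)$ is even.
\item If $U/D$ is a normal $q'$-subgroup of $HD/D$, then $[V,U]$ is hyperbolic for $H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $Z(D)\le H$, and $\xi|_{H\cap D}$ is a multiple of a linear character $\lambda$. So $W=(H\cap D)/Z(D)$ is totally isotropic. Let $D_1$ be the preimage of $W^\perp$, and put $V_0=W^\perp/W$. The block $\mathcal A$ of $\CC[D_1]$ over $\lambda$ is a twisted group algebra of $V_0$. The irreducible character $\xi^{HD_1}$ is afforded by $\mathcal A\otimes\xi$, where $D_1$ acts on $\mathcal A$ by left multiplication and $H$ acts on $\mathcal A$ by conjugation. Right multiplication by an $H$-fixed element of $\mathcal A$ commutes with this action. Hence $\mathcal A^H=\CC$.

Write the commutator form on $V_0$ with values in the group $\mu_q$ of $q$th roots of unity. Let $\Omega$ be the set of homogeneous bases $(T_v)_{v\in V_0}$ of $\mathcal A$ such that $T_vT_w=\langle v,w\rangle^{1/2}T_{v+w}$. As $q$ is odd, $\Omega$ is a non-empty affine space under $\Hom(V_0,\mu_q)\simeq V_0$. The group $\bar H=H/(H\cap D)$ acts on it by affine maps. By Fourier inversion the parity operators $\sum_vT_v$, for $T\in\Omega$, form a basis of $\mathcal A$, and $\bar H$ permutes this basis. So $\bar H$ is transitive on $\Omega$.

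A normal $q'$-subgroup of $\bar H$ has a fixed point on $\Omega$, so it fixes every point and centralizes $V_0$. In the situation of (ii), $W\cap[V,U]$ is therefore its own orthogonal in $[V,U]$.

For (i), by (\ref{witt}) it suffices to prove the following. If a group $\bar H$ is transitive on an affine space under $V_0$, then for each $q'$-subgroup $Y$ the $Y$-composition factors of $V_0$ occur in the $q$-chief factors of $\bar H$. Let $V_1$ be a maximal submodule of $V_0$. The group induced on $\Omega/V_1$ contains a non-trivial translation. Indeed, otherwise it would be faithful on $V_0/V_1$, and a minimal normal subgroup would be a $q'$-group with exactly one fixed point, against transitivity. So $V_0/V_1$ is a chief factor of $\bar H$. Now $Y$ stabilizes a fibre of $\Omega\to\Omega/V_1$. Apply induction to the stabilizer of that fibre.
\end{proof}

\subsection{Good elements}\label{setting}

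In this subsection $Z$ is a central $q$-subgroup of $X$, and $\zeta\in\Irr(Z)$ is such that all members of $\Irr(X|\zeta)$ are $q$-monomial. Let $K\le L$ be normal subgroups of odd order, with $K$ a $q'$-group, $L/K$ a $q$-group and $Z\le L$. A \emph{pair} for $(K,L)$ consists of $\varphi\in\Irr(K)$ and of $\omega\in\Irr(L_\varphi/K)$ lying over $\zeta$.

\begin{Proposition}\label{witness}
Let $(\varphi,\omega)$ be a pair, with stabilizer $J$ in $X/K$. Let $s\ne q$ be an odd prime, let $y\in J$ have order prime to $2qs$, and let $S$ be a Sylow $s$-subgroup of $C_J(y)$. Suppose that $y$ is good for $\varphi$ in $J$, and that $\varphi$ extends to the preimage of $\langle y\rangle\times S$. Then $e_\tau(\omega)=0$ for every $Y\le\langle y\rangle\times S$ and every unitary character $\tau$ of $Y$ that is absent above $L$.
\end{Proposition}

If we take $s$ prime to $|X|$, the only condition is that $y$ be good.

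\begin{proof}
If $\xi\in\Irr(H)$ has $q'$-degree, then so have $\xi^{HK}$ and its Clifford correspondents over $K$. We may therefore assume that $\varphi$ is invariant, and that the inducing subgroups contain $K$.

Choose a projective representation $\mathcal P$ of $X$ associated with $\varphi$, whose factor set has order dividing a power of $|K|$. The $q$-part of $\det\mathcal P$ is a linear character of $X/K$. Multiplying $\mathcal P$ by a power of it, we may assume that it is trivial. The isomorphism of character triples defined by $\mathcal P$ \cite[Chapter 11]{I} then respects $\zeta$. So we may assume that $K$ is central and that $\varphi$ is linear and faithful. Now $L=K\times Q$ and $\omega\in\Irr(Q)$.

Replace $X$ by a limit of $(X,Q,\omega)$, conjugated so that it contains the preimage of $\langle y\rangle\times S$, and factor out the kernel. By Lemma \ref{reduction} we may assume that $Q$ is reduced. Put $Z_1=K\times Z(Q)$, and let $\zeta_1\in\Irr(Z_1)$ lie under $\varphi\times\omega$. All characters of $X$ over $\zeta_1$ are $q$-monomial. Let $\hat y$ be a $q'$-element above $y$. By goodness and coprime action, an element that centralizes $\hat y$ modulo $Z_1$ centralizes $\hat y$.

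We now argue as in the proof of Brauer's induction theorem. Let $E$ be the subgroup with $E/Z_1=\langle y\rangle\times S$, and let $\tilde\zeta$ be an extension of $\zeta_1$ to $E$. Put
\[
f=\sum_{\nu\in\Irr\langle y\rangle}\overline{\nu(y)}\,\nu\tilde\zeta .
\]
This function equals $|\langle y\rangle|\,\tilde\zeta$ above $yS$ and vanishes elsewhere. The only $s'$-element of $yS$ is $y$, so
\[
f^X(\hat y)=|C_X(\hat y):E|\;|\langle y\rangle|\;\tilde\zeta(\hat y).
\]
This is non-zero modulo a prime ideal above $s$. Hence the same is true of $\chi(\hat y)$ for some $\chi\in\Irr(X|\zeta_1)$.

Write $\chi=\xi^X$ with $\xi\in\Irr(H)$ primitive of $q'$-degree. Then $\chi(\hat y)$ is a sum over the cosets of $H$ fixed by $\hat y$, and its terms are constant on the orbits of $S$. So some coset is fixed by $E$, and we may assume that $E\le H$. Lemma \ref{parity}(i) gives the result.
\end{proof}

\subsection{Replacing a character of a nilpotent group}

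Let $r\ne q$ be an odd prime. Let $Y=Y_r\times T$ be a $q'$-group of odd order, where $Y_r$ is an $r$-group and $T$ is an $r'$-group, and let $Y$ act on a $q$-group $P$. For $T=1$, the next two lemmas go back to \cite{L1,L3}. For $T$ cyclic they are Theorem 3.1 and Proposition 3.2 of \cite{HH}. We need them for non-cyclic $T$, so we give the proofs, which follow those of Huang and Hua.

\begin{Lemma}\label{vector}
Every finite $\FF_r[PY]$-module $W$ contains a vector $w\in C_W(Y)$ with $P_w=C_P(C_W(T))$.
\end{Lemma}

\begin{proof}
Only the inclusion $\subseteq$ has to be arranged. We use induction on $|P|+\dim W$. If $W|_P$ is not homogeneous, choose one homogeneous component in each $Y$-orbit. Apply induction to it and to its stabilizer in $Y$, and add up the translates of the vectors obtained. We may thus assume that $W|_P$ is homogeneous and faithful. We may also assume that $C_W(T)\neq0$, so that $C_W(Y)\ne0$.

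Suppose that every $Y$-invariant abelian normal subgroup of $P$ is cyclic. Then $P/Z(P)$ is abelian. For $0\neq w\in C_W(Y)$ we have $P_w\cap Z(P)=1$, so $P_w\times Z(P)$ is such a subgroup. Hence $P_w=1$.

Otherwise $W$ is inhomogeneous for some invariant abelian normal subgroup, and $P$ permutes the components transitively. Let $M$ be the product of $\Phi(P)$ and the stabilizer of a component. It is a proper $Y$-invariant normal subgroup. We obtain $W=\bigoplus W_i$, where the $W_i$ are $M$-submodules permuted by $PY$, and permuted regularly by $P/M$. By induction there is $v=\sum v_i\in C_W(Y)$ with $M_v=C_M(C_W(T))$, and we may take $v\ne0$. Choose $j$ with $v_j\neq0$, and let $O$ be the $PY$-orbit of $v_j$. As $|PY|$ and $r$ are odd, $O\cap(-O)=\emptyset$. Define $w$ by changing the sign of each $v_i\in O$ with $i\notin Yj$. Then $w\in C_W(Y)$, $M_w=M_v$, and $\{i: w_i\in O\}=Yj$. This set has $q'$-size and is stable under $P_w$. So $P_w$ fixes an index and lies in $M$.
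\end{proof}

\begin{Lemma}\label{character}
Let $PY$ act on an $r$-group $R$, and suppose that $P_\beta=1$ for some $T$-invariant $\beta\in\Irr(R)$. Then there is a $Y$-invariant $\beta'\in\Irr(R)$ such that $P_{\beta'}=1$ and $\Gl_T(\beta')$ is linear and trivial on $C_R(PT)$.
\end{Lemma}

\begin{proof}
We use induction on $|R|$. Put $V=R/\Phi(R)$, $W=[\Irr(V),P]$ and $P_0=C_P(C_W(T))$. We first find a character $\beta_0$ that satisfies the conclusion with $P_0$ in place of $P$. If $P_0=1$, take $\beta_0=1$.

Suppose that $P_0\ne1$. The group $P$ is faithful on $V$, and $P_0$ fixes all $T$-invariant characters of $V$. So $C_V(T)\le C_V(P_0)<V$, and $R_1=C_R(T)\Phi(R)$ is a proper $P_0Y$-invariant normal subgroup. By Proposition \ref{glauberman}(i), ``lying over'' is a bijection between the $T$-invariant irreducible characters of $R$ and of $R_1$, and it preserves $\Gl_T$. It also preserves stabilizers in $P_0$: apply the same proposition to $BT$, where $B$ is either stabilizer. Induction applied to $R_1$ now gives $\beta_0$.

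Let $W_0=\{w\in W:\beta_0w=\beta_0\}$. As $\Gl_T(\beta_0)$ is linear, $C_{W_0}(T)=1$. Let $I$ be the stabilizer in $P$ of the set $\beta_0W$. By coprime action $I$ stabilizes $\beta_0[W,I]$ and has a unique fixed point $\beta_0v$ there. This point is fixed by $Y$. The coset $vW_0$ has a unique $T$-fixed element, so we may take $v\in C_W(Y)$.

Take $w$ as in Lemma \ref{vector} and put $\beta'=\beta_0vw$. Then $P_{\beta'}\le I$, so $P_{\beta'}T$ stabilizes $wW_0$. It therefore fixes an element of this coset, necessarily $w$. Thus $P_{\beta'}\le P_0$. Since $P_0$ fixes $v$ and $w$, the group $P_{\beta'}$ fixes $\beta_0$ and is trivial. Finally $vw$ is trivial on $C_R(P)$.
\end{proof}

\begin{Proposition}\label{replace}
Let $K\le L$ be normal subgroups of odd order of $X$, with $K$ a nilpotent $q'$-group and $L/K$ a $q$-group. Let $Y=\langle y\rangle\times Y_s$ be a $q'$-subgroup of odd order of $X/K$, where $Y_s$ is an $s$-group and $y$ is an $s'$-element. Let $\varphi\in\Irr(K)$ be $Y$-invariant. Then there is a $Y$-invariant $\varphi'\in\Irr(K)$ such that:
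\begin{enumerate}
\item $L_{\varphi'}=L_\varphi$;
\item $y$ is good for $\varphi'$ in $X_{\varphi'}/K$;
\item $\varphi'$ extends to the preimage of every nilpotent subgroup of $X_{\varphi'}/K$ containing $Y$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may treat each Sylow subgroup of $K$ modulo the others and multiply the results. So let $K=R$ be an $r$-group. Write $L=RP$ with $P$ a Sylow $q$-subgroup, so that $X=RN_X(P)$. A subgroup of $N_X(P)$ that is minimal subject to mapping onto $Y$ is a nilpotent $q'$-group of odd order. Let $T$ be its Hall $r'$-subgroup. Put $Q=P_\varphi$.

Apply Lemma \ref{character} to the action of $N_P(Q)/Q$ on $C_R(Q)$ and to $\Gl_Q(\varphi)$. Let $\varphi'$ correspond to the result under $\Gl_Q$. Then $Q$ is self-normalizing in $P_{\varphi'}$, so $P_{\varphi'}=Q$, which is (i). Moreover $\mu=\Gl_{QT}(\varphi')$ is linear and trivial on $C_R(PT)$.

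We claim that $\varphi'$ extends to every $B$ such that $RT\le B\le X_{\varphi'}$ and $B/R$ has a normal Hall $r'$-subgroup. We may enlarge $B$ so that $Q\le B$. Choose a Hall $r'$-subgroup $T^+\ge QT$ of $N_B(P)$. Put $C=C_R(T^+)$ and $B_1=N_B(P)\cap N_B(T^+)$. The Frattini argument gives $N_B(T^+)=CB_1$, and $C\cap B_1\le C_R(PT)$.

For any $T^+$-invariant $\psi\in\Irr(R)$, the character $\Gl_{T^+}(\psi)$ lies under $\Gl_{QT}(\psi)$. Indeed, if $C<R$, replace $R$ by the proper normal subgroup $C\Phi(R)$, and use Proposition \ref{glauberman}(i) and induction. Thus $\Gl_{T^+}(\varphi')=\mu|_C$. This character is $B_1$-invariant and trivial on $C\cap B_1$, so it extends to $CB_1$. The claim follows from Proposition \ref{glauberman}(iv), and it gives (iii).

For (ii), let $J$ be the centralizer of $y$ in $X_{\varphi'}/R$, and let $H$ be a Hall $r'$-subgroup of $J$ containing the image of $T$. Then $J=O^r(J)N_J(H)$ and $y\in N_J(H)$. The character $c_{\varphi'}(y,\cdot)$ has $r$-power order, so it is trivial on $O^r(J)$. It is trivial on $N_J(H)$ by the claim.
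\end{proof}

\subsection{A counting formula}

\begin{Proposition}\label{count}
Let $K$ be a normal $q'$-subgroup of $X$, and let $u\in X/K$ be a $q'$-element. Let $P$ be a $q$-subgroup of $C_{X/K}(u)$, and let $v\in C_{X/K}(u)$ normalize $P$. For each $v$-invariant subgroup $D\le P$, the sum
\[
\sum_{\substack{\varphi\in\Irr(K)\text{ fixed by }u\text{ and }v\\ P_\varphi=D}}c_\varphi(u,v)
\]
is the number of $K$-classes in the coset $u$ that are fixed by $v$ and have stabilizer $D$ in $P$. In particular it is non-negative.
\end{Proposition}

\begin{proof}
On both sides the stabilizers that occur are $v$-invariant. By downward induction on $D$, it suffices to prove the formula with ``stabilizer containing $D$'' on both sides.

Lift $D$ to a $q$-subgroup of $X$, and lift $v$ to its normalizer. Let $\Gamma$ be the preimage of $\langle u\rangle$, which is a $q'$-group. Put $K_0=C_K(D)$ and $\Gamma_0=C_\Gamma(D)$, so that $\Gamma_0/K_0=\langle u\rangle$. If $\varphi$ is fixed by $D$ and $u$, then all its extensions to $\Gamma$ are fixed by $D$. The map $\Gl_D$ takes them to the extensions of $\Gl_D(\varphi)$, and it commutes with $v$ and with multiplication by $\Irr\langle u\rangle$. So it preserves $c(u,v)$. Our sum is therefore $\sum c_\psi(u,v)$, taken over the $\psi\in\Irr(K_0)$ fixed by $u$ and $v$.

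Consider the $K_0$-invariant functions on the coset $u$ of $\Gamma_0$. They have a basis consisting of the restriction of one extension of each $u$-invariant $\psi$. In this basis, $\sum c_\psi(u,v)$ is the trace of $v$. The trace is also the number of $v$-fixed $K_0$-classes in the coset. Since $u$ generates $\Gamma/K$, the $K$-classes in the coset $u$ are classes of $\Gamma$, and similarly for $\Gamma_0$. We conclude by Proposition \ref{glauberman}(ii).
\end{proof}

\section{Application to normal subgroups}

\subsection{Statement and first reduction}\label{first}

Let $G$ be an $M$-group and $N$ a normal subgroup of odd order. Write $F_i=F_i(N)$. For each prime $q$, let $W_q$ be the Sylow $q$-subgroup of $F_3/F_2$. Let $N_q\le G_q$ be the groups of automorphisms of $W_q$ induced by $N$ and by $G$.

\begin{Theorem}\label{main}
Suppose that $N/F_3$ is supersolvable, and that for every prime $q$:
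\begin{equation}\label{hyp}
\begin{minipage}{0.8\textwidth}
if a prime $p\ne q$ divides $|N_q|$ and $q$ has even order modulo $p$, then the Sylow $p$-subgroups of $G_q$ are cyclic.
\end{minipage}
\end{equation}
Then $N$ is an $M$-group.
\end{Theorem}

We keep these hypotheses until the end of the proof. Fix a prime $q$ dividing $|N|$, and define normal subgroups of $G$ by
\begin{align*}
\mathbf K_1&=O_{q'}(F_1),& \mathbf L_1/F_1&=O_q(F_2/F_1),\\
\mathbf K/F_1&=O_{q'}(F_2/F_1),& \mathbf L/F_2&=W_q .
\end{align*}
Let $\delta_q\in\Irr(O_q(N))$, and let $(G^q,Q',\delta_q')$ be a limit of $(G,O_q(N),\delta_q)$. Then $G^q$ contains $\mathbf K_1$. Put $X=G^q/\ker\delta_q'$ and $E=Q'/\ker\delta'_q$, and let $\zeta$ be the character of $Z=Z(E)$ under $\delta_q'$. By Lemma \ref{reduction}, all members of $\Irr(X|\zeta)$ are $q$-monomial. The \emph{trace} of a normal subgroup of $G$ on a subquotient $H/H_0$ will mean the image of its intersection with $H$.

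\begin{Lemma}\label{split}
The trace $U$ of $\mathbf K$ on $X$ has the form $E\times K$, with $K$ a normal $q'$-subgroup of $X$.
\end{Lemma}

\begin{proof}
Choose $\chi\in\Irr(X|\zeta)$ of $q$-power degree. It is induced from a linear character of a subgroup $H$ of $q$-power index. As $U/E$ is a normal $q'$-subgroup, $U\le HE$. By Lemma \ref{parity}(ii) and Proposition \ref{dade}(i), the module $[E/Z,U]$ is hyperbolic for $X$. It is also anisotropic, so it is zero. A Hall $q'$-subgroup of $U$ thus centralizes $E$.
\end{proof}

Let $K_1$, $L_1$ and $L$ be the traces of $\mathbf K_1$, $\mathbf L_1$ and $\mathbf L$ on $X$. Both $(K_1,L_1)$ and $(K,L)$ are as in \S\ref{setting}. The group $K_1$ is nilpotent, and $[K,L_1]\le K_1$. Every $q$-chief factor of $X/L_1$ is a section of $W_q$, of $N/F_3$ or of $G/N$, and for $X/L$ only the last two cases occur. In those two cases the elements of $N$ have all their eigenvalues in $\FF_q$. This proves:
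\begin{equation}\label{absent}
\begin{minipage}{0.8\textwidth}
a unitary character that is non-trivial on an element coming from $N$ is absent above $L$; if it is also non-trivial on an element centralizing $W_q$, then it is absent above $L_1$.
\end{minipage}
\end{equation}

\subsection{Vanishing of the Witt invariants}

Let $g\in X/K$ be a $q'$-element in the trace of $N$. A prime in subscript position on an element denotes its primary component.

\begin{Lemma}\label{second}
Let $u\in X/K$ be a $q'$-element of odd order that commutes with $g$. Suppose that $u_p$ centralizes $W_q$ whenever $q$ has even order modulo $p$. Let $(\varphi,\omega)$ be a pair for $(K,L)$ fixed by $A=\langle g,u\rangle$. Then $e_\tau(\omega)=0$ for every unitary character $\tau$ of $A$ with $\tau(g)\ne1$ and $\tau(u)\ne1$.
\end{Lemma}

\begin{proof}
Let $\mathcal T$ be the set of unitary $\tau$ with $e_\tau(\omega)=1$. If the lemma fails, there are $\tau\in\mathcal T$ and primes $s,t$ with $\tau(u_s)\ne1$ and $\tau(g_t)\ne1$. Choose them with $s=t$ if this is possible.

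We first shrink $A$. Let $A_s$ and $A_t$ be its Sylow subgroups for $s$ and $t$, let $A_0$ be its Hall $\{s,t\}'$-subgroup, and put $B=A_s\langle g_t\rangle$. The members of $\mathcal T$ that agree with $\tau$ on $B$ agree with it on $A_sA_t$. This is clear if $s=t$, and otherwise they are all trivial on $u_t$, by our choice. So their restrictions to $A_0$ are distinct. Since $|A_0|$ is odd, we may view these restrictions as distinct characters with values in a field of characteristic $2$. They are linearly independent, so at some $y_0\in A_0$ some value is taken by an odd number of them. Put $A'=B\langle y_0\rangle$. By Lemma \ref{rules}(ii) there is a unitary character $\tau'$ of $A'$ that extends $\tau|_B$ and satisfies $e_{\tau'}(\omega)=1$. The Hall $s'$-subgroup of $A'$ is cyclic, and $\tau'$ is absent above $L_1$ by (\ref{absent}).

Next we pass to $(K_1,L_1)$. Let $\varphi_1\in\Irr(K_1)$ lie under $\varphi$. We claim that $\varphi$ and $\varphi_1$ have the same stabilizer $Q_1$ in $L_1/K_1$. An element that fixes $\varphi$ fixes one of the conjugates of $\varphi_1$, because their number is prime to $q$. It commutes with $K/K_1$, so it fixes them all. Conversely, suppose that $x$ fixes $\varphi_1$. Then $c_{\varphi_1}(x,\cdot)$ is trivial, as its order divides both the order of $x$ and a power of $|K_1|$. So $x$ fixes every character of $K_{\varphi_1}$ over $\varphi_1$, and hence fixes $\varphi$.

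Thus $Q_1$ embeds as a normal subgroup of $L_\varphi/K$, with quotient a section of $W_q$. By Lemma \ref{rules}(i), $\omega$ has an $A'$-invariant constituent $\delta\in\Irr(Q_1)$ with $e_{\tau'}(\delta)=1$.

The stabilizer of $\varphi_1$ covers $A'$. Let $Y\le X_{\varphi_1}/K_1$ be minimal subject to mapping onto $A'$. The kernel of $Y\to A'$ lies in $\Phi(Y)$. So $Y$ is nilpotent, of the form $\langle y\rangle\times Y_s$, and it acts on $Q_1$ through $A'$. Proposition \ref{replace} gives a character $\varphi_1'$, and $(\varphi_1',\delta)$ is a $Y$-invariant pair for $(K_1,L_1)$. Proposition \ref{witness} applies to this pair, with $S$ chosen to contain $Y_s$. It gives $e_{\tau'}(\delta)=0$, a contradiction.
\end{proof}

\begin{Proposition}\label{key}
If $g$ fixes a pair $(\varphi,\omega)$ for $(K,L)$, then $e_\sigma(\omega)=0$ for every unitary character $\sigma$ of $\langle g\rangle$.
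\end{Proposition}

\begin{proof}
Let $\mathcal B$ be the set of $g$-invariant pairs with $e_\sigma(\omega)=1$. The group $C=C_{X/K}(g)$ acts on $\mathcal B$. For $h\in C$ put
\[
\Theta(h)=\sum_{(\varphi,\omega)\in\mathcal B\text{ fixed by }h}c_\varphi(g,h).
\]
By (\ref{absent}) and Proposition \ref{witness}, for each pair in $\mathcal B$ the linear character $c_\varphi(g,\cdot)$ of its stabilizer in $C$ is non-trivial. Hence $\sum_{h\in C}\Theta(h)=0$. As $\Theta(1)=|\mathcal B|$, it is enough to prove that $\Theta(h)\ge0$ for every $h$.

Fix $h$. For each prime $p$ dividing $|X|$, we choose a vector $(i,j)\in\ZZ^2$ not divisible by $p$. If $p$ is one of the primes in (\ref{hyp}), then $\langle g_p,h_p\rangle$ has cyclic image in $G_q$, and we choose $(i,j)$ so that $g_p^ih_p^j$ centralizes $W_q$. Otherwise we choose $(1,0)$. By the Chinese remainder theorem and the surjectivity of $\SL_2(\ZZ)\to\SL_2(\ZZ/|X|)$, there is a matrix $\left(\begin{smallmatrix}i&j\\k&l\end{smallmatrix}\right)\in\SL_2(\ZZ)$ whose first row is congruent to each chosen vector modulo $|X|_p$. Put $u=g^ih^j$ and $v=g^kh^l$. Then
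\[
\langle u,v\rangle=\langle g,h\rangle,\qquad c_\varphi(u,v)=c_\varphi(g,h),
\]
and $u$ satisfies the hypotheses of Lemma \ref{second}.

Let $(\varphi,\omega)$ be any pair fixed by $u$ and $v$. By Lemma \ref{rules}(ii), $e_\sigma(\omega)$ is the sum of the $e_\tau(\omega)$ over the unitary extensions $\tau$ of $\sigma$ to $\langle g,u\rangle$. By Lemma \ref{second}, only an extension that is trivial on $u$ can contribute. If there is none, then $\Theta(h)$ is an empty sum. Otherwise there is exactly one, it is unitary, and Lemma \ref{rules}(iii) gives
\[
e_\sigma(\omega)=e_\sigma\bigl(\Gl_{\langle u\rangle}(\omega)\bigr).
\]
Put $P=C_{L/K}(u)$, so that $\Gl_{\langle u\rangle}(\omega)$ is a character of $P_\varphi$. For a $v$-invariant subgroup $D\le P$ containing the image of $Z$, let $n(D)$ be the number of $v$-invariant $\omega^*\in\Irr(D|\zeta)$ with $e_\sigma(\omega^*)=1$. Since $\Gl_{\langle u\rangle}$ commutes with $v$,
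\[
\Theta(h)=\sum_D n(D)\sum_{\substack{\varphi\text{ fixed by }u\text{ and }v\\ P_\varphi=D}}c_\varphi(u,v).
\]
This is non-negative by Proposition \ref{count}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta\in\Irr(N)$. We shall reduce it by Clifford correspondences. On each of the successive subquotients of $N$, we write $\bar F_i$ for the trace of $F_i$.

\smallskip
\emph{The first layer.} Let $\prod_q\delta_q\in\Irr(F_1)$ lie under $\theta$. For each $q$, choose a sequence of linear reductions leading to $G^q$, as in \S\ref{first}. The groups in the sequence for $q$ contain the other Sylow subgroups of $F_1$. So all these sequences can be carried out inside $N$, one after another and in any order. They lead to $H_1=N\cap\bigcap_qG^q$ and to a character $\eta_1$ that induces $\theta$ and lies over $\prod_q\delta_q'$. Factor out the kernel of this product. By Lemma \ref{split}, the $q'$-elements of $\bar F_2$ centralize the Sylow $q$-subgroup of $\bar F_1$, for every $q$. As $\bar F_2/\bar F_1$ is nilpotent, so is $\bar F_2$.

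\smallskip
\emph{The second layer.} Take a limit with respect to a constituent of $\eta_1|_{\bar F_2}$, and factor out the kernel. We obtain a group $H$ and $\eta\in\Irr(H)$, and it suffices to prove that $\eta$ is monomial. For a given $q$, write $\bar F_2=D\times\bar K$, where $D$ is a reduced $q$-subgroup and $\bar K$ is a $q'$-group. Let $\delta\times\varphi$ be the unique character of $\bar F_2$ under $\eta$. Let $\bar L$ be the trace of $\mathbf L$ on $H$, and put $Q=\bar L/\bar K$. We claim that
\begin{equation}\label{zero}
\begin{minipage}{0.8\textwidth}
if a $q'$-element $g\in H$ fixes $\omega\in\Irr(Q|\delta)$, then $e_\sigma(\omega)=0$ for every unitary character $\sigma$ of $\langle g\rangle$.
\end{minipage}
\end{equation}

Indeed, $H$ is obtained from the trace of $N$ on the group $X$ of \S\ref{first} by linear reductions inside $L$ and by factoring out kernels. We follow these steps backwards, starting from $(\varphi,\omega)$. Inflation does not change Witt invariants. Suppose that a step uses a linear character $\beta$ of a normal subgroup $B$, and denote by $K$ and $L$ the groups before that step.
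\begin{itemize}
\item If $B$ is a $q'$-group, then $B\le K$ and $\varphi^K$ is irreducible. Its stabilizer in $L/K$ is naturally isomorphic to $(L_\beta)_\varphi/K_\beta$, and we keep $\omega$.
\item If $B$ is a $q$-group, then it centralizes $K$. We keep $\varphi$, and $\omega$ induces irreducibly to $L_\varphi/K$.
\end{itemize}
In both cases the new pair is $g$-invariant, lies over the characters chosen earlier, and has the same Witt invariants. So (\ref{zero}) follows from Proposition \ref{key}.

\smallskip
\emph{The group $\bar F_3$ is nilpotent.} Fix $q$ and work in $H/\bar K$. By Lemma \ref{reduction}(iii), $Q=DQ_1$ with $Q_1=C_Q(D)$. Let $Y$ be a Hall $q'$-subgroup of $H/\bar K$, and let $U$ be its intersection with $\bar F_3/\bar K$. Choose a $Y$-invariant $\omega_1\in\Irr(Q_1)$ over the central character of $\delta$, and a Heisenberg model of $\omega_1$ for $Y$, with module $V_1$. Put $V=D/Z(D)$. The central product of $\delta$ and $\omega_1$ has a model with module $V\perp V_1$. By (\ref{zero}) and Corollary \ref{criterion}, this module is hyperbolic for $Y$.

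The module $V_1$ is a section of $W_q$, so $U$ centralizes it. Since $U$ is a normal $q'$-subgroup of $Y$, the summand $[V\perp V_1,U]=[V,U]$ is hyperbolic for $Y$ as well. Now $\bar F_3/\bar K=QU$, and $Q$ centralizes $V$. So $[V,U]=[V,\bar F_3]$ is an $H$-submodule. It is hyperbolic for $H$ by Proposition \ref{dade}(i), and it is anisotropic, hence zero. Thus the $q'$-elements of $\bar F_3$ centralize $D$. This holds for every $q$, and $\bar F_3/\bar F_2$ is nilpotent. So $\bar F_3$ is nilpotent.

\smallskip
\emph{The third layer.} Take a limit $H'$ with respect to a constituent $\prod_q\omega_q$ of $\eta|_{\bar F_3}$. For each $q$, the Sylow $q$-subgroup of $\bar F_3$ is identified with $Q$, and the limit provides a Heisenberg model of $\omega_q$ whose module is anisotropic for $H'$. By (\ref{zero}) and Corollary \ref{criterion} this module is also hyperbolic, hence zero. So, modulo the kernel, $\bar F_3\cap H'$ is central in $H'$. As $N/F_3$ is supersolvable, the correspondent of $\eta$ on $H'$ is a character of a supersolvable group. It is therefore monomial, and so is $\theta$.
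\end{proof}

\begin{Corollary}\label{cyclic}
Let $G$ be an $M$-group of odd order such that the Sylow subgroups of $G/F_3(G)$ are cyclic. Then every subnormal subgroup of $G$ is an $M$-group.
\end{Corollary}

\begin{proof}
Let $N\trianglelefteq G$. Then $F_i(N)=N\cap F_i(G)$, so $N/F_3(N)$ has cyclic Sylow subgroups and is supersolvable. The group $W_q$ embeds in $F_3(G)/F_2(G)$, so the $q'$-elements of $F_3(G)$ centralize it. Hence (\ref{hyp}) holds and $N$ is an $M$-group. As $N$ again satisfies the hypothesis of the corollary, we may iterate.
\end{proof}

\begin{Corollary}\label{three}
Let $N$ be a normal subgroup of odd order of an $M$-group. Suppose that $N/F_3(N)$ is supersolvable, and that $F_3(N)/F_2(N)$ can be generated by three elements. Then $N$ is an $M$-group.
\end{Corollary}

\begin{proof}
For $p\ne q$, a $p$-subgroup of $G_q$ embeds in $\GL_3(\FF_q)$. If $q$ has even order modulo $p$, the Sylow $p$-subgroups of $\GL_3(\FF_q)$ are cyclic.
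\end{proof}

\subsection{Examples}

\begin{Example}
The $M$-group $G$ of order $3^{19}7^{49}19^7$ in \cite[\S4]{HH} has a non-linear primitive character of a subgroup that induces irreducibly. It satisfies $|G:F_3(G)|=7$, so it belongs to the class in Corollary \ref{cyclic}. That corollary therefore cannot be obtained by proving that all primitive inducing characters are linear.
\end{Example}

\begin{Example}\label{semilinear}
The following action, which underlies that construction, shows why Lemma \ref{vector} does not reach the third layer. Let $\FF$ be the field of order $7^3$. Let $\Gamma$ be generated by $x\mapsto x^7$ and by the multiplications of order dividing $57$. Each $w\ne0$ is fixed by the element $x\mapsto w^{-6}x^7$ of $\Gamma$, which has order $3$. Let $\Gamma$ act diagonally on $\FF^2$, and let $Y$ be generated by $(a,b)\mapsto(a+b,b)$. Then $\Gamma$ is faithful and commutes with $Y$, yet every $Y$-fixed vector has a stabilizer in $\Gamma$ of order divisible by $3$.
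\end{Example}

\begin{Remark}\label{limit}
Hypothesis (\ref{hyp}) is used once, to find $u$ in the proof of Proposition \ref{key}. Without it, several extensions of $\sigma$ may contribute to $e_\sigma(\omega)$, and we do not know whether $\Theta(h)$ is still non-negative. A proof of that inequality would remove (\ref{hyp}), and would answer Dornhoff's question for all normal subgroups of odd order and Fitting height four.
\end{Remark}

\end{document}
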